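# Polynomials with roots of bounded multiplicity and the path fibration

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 55P35, 55R80, 58D15

**Abstract.** We give a short proof of the theorem of Guest, Kozlowski and Yamaguchi that the space of monic complex polynomials of degree $d$ without $n$-fold roots approximates $\Omega^2_d\mathbb CP^{n-1}$. We cut the plane along the real line and compare a contractible space of polynomials with the path fibration over $\Omega S^{2n-1}$. A single induction on $d$ replaces both the homological stability theorem and the identification of the stable space.

## §1 Introduction

*Polynomials and double loop spaces*

Fix $n\ge2$, and call a root *$n$-fold* if its multiplicity is at least $n$. Let $\mathrm{SP}^d_n(\mathbb C)$ be the space of monic complex polynomials of degree $d$ with no $n$-fold root. For such a polynomial $f$, the functions $f,f',\dots,f^{(n-1)}$ have no common zero. They define a map $S^2=\mathbb C\cup\infty\to\mathbb CP^{n-1}$ of degree $d$ which sends $\infty$ to $[1;0;\dots;0]$. This gives the *jet map*
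$$j:\mathrm{SP}^d_n(\mathbb C)\to\Omega^2_d\mathbb CP^{n-1},\qquad f\mapsto[f;f';\dots;f^{(n-1)}].$$

We call a map a homotopy (or homology) *equivalence up to dimension $N$* if it induces bijections on homotopy (or integral homology) groups below degree $N$, and a surjection in degree $N$. The main theorem of [GKY] is:

**Theorem (Guest–Kozlowski–Yamaguchi).** *Up to dimension $(2n-3)[d/n]$, the jet map is a homotopy equivalence when $n\ge3$ and a homology equivalence when $n=2$.*

For $n=2$ this is a form of the May–Segal theorem on configuration spaces [Se1]. We shall prove the following stronger statement. Put
$$N(d)=(2n-3)([d/n]+1)-1,$$
so that $N(d)\ge(2n-3)[d/n]$.

**Theorem (Theorem 4.3).** *For all $n\ge2$ and $d\ge0$, the jet map induces isomorphisms on $H_q$ for $q\le N(d)$. If $n\ge3$, it is a homotopy equivalence up to dimension $N(d)$.*

The improved bound $N(d)$ is due to Kozlowski and Yamaguchi [KY1], [KY2]. Our contribution is the proof.

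*Earlier proofs*

The proofs known to us have two separate parts. One part shows that homology stabilizes as $d$ grows. In [GKY], [KY1] and [KY2] this is done by comparing the spectral sequences of Vassiliev's simplicial resolutions of the discriminants [Va].

The other part identifies the limit. In [GKY] this is done by Segal's scanning method [Se2], which needs quasifibrations or homology fibrations, followed by a comparison of the scanning map with the jet map. Mostovoy [Mo] and Aumonier [Au], treating related and more general problems, use instead the Stone–Weierstrass theorem and further simplicial resolutions.

The proof below uses no resolution, scanning, group completion, approximation theorem or stabilization map. Its inputs are Poincaré duality, the Serre spectral sequence, the cohomology ring of $\Omega S^{2n-1}$, and Whitehead's theorem.

*The method*

Let $T$ be the space of monic polynomials of degree $d$ with no $n$-fold root in the closed upper half-plane. It is contractible. Filter it by the number $k$ of $n$-fold roots in the lower half-plane. Homologically, the $k$-th layer is $\mathrm{SP}^{d-nk}_n(\mathbb C)$, shifted up by $(2n-2)k$.

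Now allow the jet of the polynomial to be replaced, on the upper half-plane, by any nowhere zero continuous map with the same boundary values. The resulting space $E$ is acyclic in a range, and its $k$-th layer is $\Omega^2_{d-nk}\mathbb CP^{n-1}$, with the same shift. On each layer the inclusion $T\to E$ is the jet map. The total spaces agree in a range, and the layers with $k\ge1$ agree in a range by induction. So the layers with $k=0$ agree in a range, which is the theorem.

Several of these ideas have precedents.

- Induction using the number of $n$-fold roots goes back to Arnold [Ar], and Segal [Se2] used the analogous induction for common roots.
- Recovering a fibre from the base and an acyclic total space is the principle of Zeeman's comparison theorem [Ze]. Comparison with a path fibration also underlies group completion [MS].
- The closest work is that of Kamiyama [Km1], [Km2]. He showed that polynomials with at most $k$ roots which are $n$-fold give a stable model for the homotopy fibre of the $k$-th James stage of $\Omega S^{2n-1}$. The stages of our filtration of $E$ are counterparts of these fibres.

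What appears to be new is the filtered map $T\to E$, and its use to prove the whole theorem at once.

In §2 we describe the layers of the filtration. In §3 we treat polynomials without real $n$-fold roots and construct $E$. The induction is carried out in §4.

## §2 The filtration

*Basic definitions*

Homology has integer coefficients. Throughout, $i=\sqrt{-1}$ and
$$c=2n-2,\qquad r=[d/n].$$
Let $\mathbb C_+$ and $\mathbb C_-$ be the open upper and lower half-planes. For $K\subseteq\mathbb C$, let $\mathrm{SP}^d(K)$ be the space of monic polynomials of degree $d$ whose roots all lie in $K$. Since $\mathbb C_\pm$ is homeomorphic to $\mathbb C$, the space $\mathrm{SP}^d(\mathbb C_\pm)$ is homeomorphic to $\mathrm{SP}^d(\mathbb C)=\mathbb C^d$.

**Definition 2.1.** Let
$$B^d=\{f\in\mathrm{SP}^d(\mathbb C)\mid f\text{ has no $n$-fold root in }\mathbb R\},$$
$$T^d=\{f\in\mathrm{SP}^d(\mathbb C)\mid f\text{ has no $n$-fold root in }\overline{\mathbb C}_+\}.$$
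Let $\nu(f)=\sum_{w\in\overline{\mathbb C}_-}[m_w/n]$, where $m_w$ is the multiplicity of $w$ as a root of $f$. If $W$ denotes either $B$ or $T$, put
$$W^d_k=\{f\in W^d\mid\nu(f)\le k\},\qquad W^d_+=W^d\cap\mathrm{SP}^d(\mathbb C_+).$$

Thus $\emptyset=W^d_{-1}\subseteq W^d_0\subseteq\dots\subseteq W^d_r=W^d$. Note that
$$T^d_0=\mathrm{SP}^d_n(\mathbb C),\qquad B^d_+=\mathrm{SP}^d(\mathbb C_+).$$

A set of monic polynomials of a given degree is bounded exactly when its set of roots is bounded. Hence, for closed $K$, the map
$$\mathrm{SP}^k(K)\times\mathrm{SP}^{d-nk}(\mathbb C)\to\mathrm{SP}^d(\mathbb C),\qquad(h,f)\mapsto h^nf\tag{1}$$
is proper, and so has closed image. Taking $k=1$ and $K=\mathbb R$ or $\overline{\mathbb C}_+$ shows that $W^d$ is open in $\mathbb C^d$. For $K=\overline{\mathbb C}_-$ the image is $\{\nu\ge k\}$, so each $W^d_k$ is open too.

**Lemma 2.2.** *The inclusion $W^d_+\subseteq W^d_0$ is a homotopy equivalence. The spaces $B^d_+$, $B^d_0$ and $T^d$ are contractible.*

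*Proof.* Let $\rho(f)$ be a positive continuous function which exceeds the moduli of all roots of $f$. The homotopy $f(z)\mapsto f(z-it\rho(f))$, $0\le t\le1$, moves the roots upwards. It preserves both $W^d_0$ and $W^d_+$, and at $t=1$ it takes the former into the latter. This proves the first statement. Finally, $B^d_+$ is homeomorphic to $\mathbb C^d$, and complex conjugation identifies $T^d$ with $B^d_0$. ∎

*The layers*

We use Poincaré duality in the following form ([Do], Chapter VIII, §§7 and 11). Let $M$ be an oriented manifold, and let $Z$ be a closed subset which is itself an oriented topological manifold, of codimension $m$. Then
$$H_q(M,M-Z)\cong H_{\rm cpt}^{\dim M-q}(Z)\cong H_{q-m}(Z),\tag{2}$$
naturally for inclusions of open subsets of $M$. The embedding of $Z$ need not be locally flat.

Put $U_k=\mathrm{SP}^{nk}(\mathbb C_-)$, and let $U_k'\subset U_k$ consist of the polynomials which are not $n$-th powers. In particular, $(U_0,U_0')=(\text{point},\emptyset)$.

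**Lemma 2.3.** *Let $0\le k\le r$ and $e=d-nk$. For $W=B$ or $T$, multiplication of polynomials*
$$\mu:(U_k,U_k')\times W^e_+\to(W^d_k,W^d_{k-1})$$
*induces an isomorphism in homology. Moreover, for any space $X$ there is a natural isomorphism $H_q((U_k,U_k')\times X)\cong H_{q-ck}(X)$.*

*Proof.* Let $M=W^d_k$ and $Z=W^d_k-W^d_{k-1}$. Each element of $Z$ is uniquely of the form $h^nf$ with $h\in\mathrm{SP}^k(\overline{\mathbb C}_-)$. A product of this form lies in $Z$ exactly when $h$ has no real root and $f\in W^e_0$. So the proper map (1), with $K=\overline{\mathbb C}_-$, restricts over $Z$ to a homeomorphism
$$\mathrm{SP}^k(\mathbb C_-)\times W^e_0\cong Z.$$
Hence the closed subset $Z$ of $M$ is an orientable manifold of codimension $2d-2(k+e)=ck$.

The map $\mu$ is injective, because its two factors have their roots in opposite half-planes. By invariance of domain it is a homeomorphism onto an open subset $M'$ of $M$. We have $\nu(\mu(g,f))=\nu(g)$, and this equals $k$ exactly when $g$ is an $n$-th power. So $\mu$ identifies its domain with the pair $(M',M'-Z)$, and the inclusion $M'\cap Z\subseteq Z$ becomes
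$$\mathrm{SP}^k(\mathbb C_-)\times W^e_+\subseteq\mathrm{SP}^k(\mathbb C_-)\times W^e_0.$$
This is a homotopy equivalence by Lemma 2.2. The first statement now follows from (2).

The $n$-th powers form a closed copy of $\mathrm{SP}^k(\mathbb C_-)\cong\mathbb C^k$ in $U_k$, of codimension $ck$. By (2), $H_*(U_k,U_k')$ is a single copy of $\mathbb Z$ in degree $ck$. The Künneth theorem gives the second statement. ∎

## §3 Restriction to the real line

*Jets on a half-plane*

The discs $D_\pm=\overline{\mathbb C}_\pm\cup\infty$ have common boundary $S^1=\mathbb R\cup\infty$, and we take $\infty$ as basepoint. Let $Y=\mathbb C^n-\{0\}\simeq S^{2n-1}$, with basepoint $(1,0,\dots,0)$. We write $\mathrm{Map}$ for spaces of based maps.

For $f\in\mathrm{SP}^d(\mathbb C)$ define $Jf:D_+\to\mathbb C^n$ by
$$Jf(z)=(z+i)^{-d}\big(f(z),f'(z),\dots,f^{(n-1)}(z)\big).$$
This is continuous in $(f,z)$ and takes the value $(1,0,\dots,0)$ at $\infty$. Its zeros are the $n$-fold roots of $f$ in $\overline{\mathbb C}_+$. For monic $g$, the Leibniz rule gives
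$$J(gf)=L_g\cdot Jf,\tag{3}$$
where $L_g(z)$ is the lower triangular matrix with entries $\binom ab(z+i)^{-\deg g}g^{(a-b)}(z)$, $0\le b\le a<n$. This matrix is continuous in $g$ and in $z\in D_+$. It is the identity at $\infty$, and it is invertible wherever $g(z)\ne0$.

Restricting $Jf$ to $S^1$ defines a map $\lambda:B^d\to\Omega Y$. The next result is a complex analogue, in homology, of Vassiliev's theorem on real polynomials [Va]. A stable version appears in [GKY].

For the proof we recall the cohomology of $\Omega Y\simeq\Omega S^{c+1}$, where $c$ is even ([Ha], Proposition 3.22 and Theorem 4J.1). It is free abelian on classes $u_k$ of degree $ck$, $k\ge0$, and $u_1^k=k!\,u_k$.

**Proposition 3.1.** *The map $\lambda:B^d\to\Omega Y$ induces isomorphisms on $H_q$ for $q<c(r+1)$.*

*Proof.* By Lemmas 2.2 and 2.3, $H_*(B^d_k,B^d_{k-1})$ is a single $\mathbb Z$ in the even degree $ck$. So $H_q(B^d)$ is $\mathbb Z$ for $q=0,c,\dots,cr$ and is zero otherwise. It therefore suffices to show that $\lambda_*$ maps onto $H_{ck}(\Omega Y)\cong\mathbb Z$ for $1\le k\le r$.

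Let $V\cong\mathbb R^{c+1}$ be the space of monic polynomials of degree $n$ whose coefficient of $z^{n-1}$ is purely imaginary. Every monic polynomial of degree $n$ is uniquely of the form $p(z+t)$ with $p\in V$ and $t\in\mathbb R$. By Taylor's formula, it follows that
$$V\times\mathbb R\to\mathbb C^n,\qquad(p,t)\mapsto\big(p(t),p'(t),\dots,p^{(n-1)}(t)\big)\tag{4}$$
is a diffeomorphism. Its only zero is $(z^n,0)$.

Let $\Delta\subset V$ be the closed unit ball centred at $z^n$, with boundary $S^c$. The roots of any $p\in\Delta$ have modulus less than $2$. Define
$$\sigma:(S^c)^k\to B^d,\qquad\sigma(p_1,\dots,p_k)=(z+i)^{d-nk}\prod_{m=1}^kp_m(z-4m).$$
This does lie in $B^d$, since the factors are pairwise coprime and none has a real $n$-fold root.

Fix all the variables but $p=p_m$, and let $p$ range over the whole ball $\Delta$. Write the product as $g(z)p(z-4m)$. The map
$$\Delta\times S^1\to\mathbb C^n,\qquad(p,t)\mapsto J\big(g(z)p(z-4m)\big)(t)$$
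vanishes only at $(z^n,4m)$. By (3), near this point it is the value of (4) at $(p,t-4m)$, multiplied by the invertible matrix $(t+i)^{-n}L_g(t)$. So the zero is nondegenerate, and the boundary map $S^c\times S^1\to Y$ has degree $\pm1$. Equivalently, the restriction of $\lambda\sigma$ to the $m$-th sphere generates $H_c(\Omega Y)$.

Thus $(\lambda\sigma)^*u_1=x_1+\dots+x_k$, where $x_m$ is a generator of $H^c$ of the $m$-th sphere. Taking $k$-th powers gives
$$k!\,(\lambda\sigma)^*u_k=k!\,x_1\cdots x_k.$$
Hence $\lambda\sigma$ sends the fundamental class of $(S^c)^k$ to a generator of $H_{ck}(\Omega Y)$. ∎

*The path fibration*

Restriction to the boundary is a fibration $\mathrm{Map}(D_+,Y)\to\Omega Y$ with contractible total space. It is a model for the path fibration over $\Omega Y$.

**Definition 3.2.** Let $E^d\to B^d$ be the pull-back of this fibration along $\lambda$:
$$E^d=\{(f,\phi)\in B^d\times\mathrm{Map}(D_+,Y)\mid\phi=Jf\text{ on }S^1\}.$$
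Let $E^d_k$ and $E^d_+$ be the parts of $E^d$ over $B^d_k$ and $B^d_+$. Define $s:T^d\to E^d$ by $s(f)=(f,Jf)$.

The base $\Omega Y$ is simply connected, even when $n=2$. So for any pair $(X,X')$ mapping to $\Omega Y$, the pulled-back fibration has a natural Serre spectral sequence with untwisted coefficients ([Sp], Chapter 9, §2):
$$H_a(X,X';H_b(\Omega^2Y))\ \Rightarrow\ H_{a+b}(E|_X,E|_{X'}).\tag{5}$$
Here $E|_X$ denotes the total space of the pull-back to $X$.

**Corollary 3.3.** *$\tilde H_q(E^d)=0$ for $q\le N(d)+r$.*

*Proof.* Make $\lambda$ an inclusion by means of its mapping cylinder. By Proposition 3.1, $H_q(\Omega Y,B^d)=0$ for $q<c(r+1)$. By (5), the same holds for $H_q(\mathrm{Map}(D_+,Y),E^d)\cong\tilde H_{q-1}(E^d)$. Finally, $c(r+1)-2=N(d)+r$. ∎

## §4 The jet map

*The map $s$ on the layers*

If $(f,\phi)\in E^d_0$, then $f$ has no $n$-fold root in $\overline{\mathbb C}_-$. So we may define $\gamma(f,\phi):S^2\to\mathbb CP^{n-1}$ to be $[f;f';\dots;f^{(n-1)}]$ on $D_-$ and $[\phi]$ on $D_+$. On $T^d_0=\mathrm{SP}^d_n(\mathbb C)$ we have $\gamma\circ s=j$.

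**Lemma 4.1.** *$\gamma:E^d_0\to\Omega^2_d\mathbb CP^{n-1}$ is a weak homotopy equivalence.*

*Proof.* The map $\gamma$ takes the fibration $E^d_0\to B^d_0$ to the restriction fibration $\Omega^2\mathbb CP^{n-1}\to\mathrm{Map}(D_-,\mathbb CP^{n-1})$. Both bases are contractible, so it is enough to examine the map of fibres.

This map takes the extensions over $D_+$ of a loop in $Y$ to the extensions of the projected loop in $\mathbb CP^{n-1}$. The first of these spaces is equivalent to $\Omega^2Y$, which is connected. On $\pi_q$, $q\ge1$, the map is the projection $\pi_{q+2}(Y)\to\pi_{q+2}(\mathbb CP^{n-1})$, which is bijective. So $\gamma$ is a weak equivalence onto one component of $\Omega^2\mathbb CP^{n-1}$. Since $\gamma s=j$, this is the component of degree $d$. ∎

**Proposition 4.2.** *Let $0\le k\le r$ and $e=d-nk$. The homomorphism*
$$s_*:H_q(T^d_k,T^d_{k-1})\to H_q(E^d_k,E^d_{k-1})$$
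*is isomorphic to $j_*:H_{q-ck}(\mathrm{SP}^e_n(\mathbb C))\to H_{q-ck}(\Omega^2_e\mathbb CP^{n-1})$.*

*Proof.* For $g\in U_k$, the matrix $L_g$ is invertible on all of $D_+$. By (3), the formula $\tilde\mu(g,(f,\phi))=(gf,L_g\phi)$ identifies $U_k\times E^e_+$ with the pull-back of $E^d$ along $\mu:U_k\times B^e_+\to B^d_k$. Again by (3), the following square commutes:
$$
\begin{array}{ccc}
(U_k,U_k')\times T^e_+&\xrightarrow{\ \ \mu\ \ }&(T^d_k,T^d_{k-1})\\[2pt]
{\scriptstyle 1\times s}\big\downarrow&&\big\downarrow{\scriptstyle s}\\[2pt]
(U_k,U_k')\times E^e_+&\xrightarrow{\ \ \tilde\mu\ \ }&(E^d_k,E^d_{k-1}).
\end{array}
$$
The top map is a homology isomorphism by Lemma 2.3 for $T$. The bottom map is a homology isomorphism by Lemma 2.3 for $B$, together with (5). By the last statement of Lemma 2.3, our homomorphism is therefore isomorphic to
$$s_*:H_{q-ck}(T^e_+)\to H_{q-ck}(E^e_+).$$

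The same square, with $(e,0)$ in place of $(d,k)$, allows us to replace $T^e_+\to E^e_+$ by $T^e_0\to E^e_0$. Lemma 4.1 identifies the resulting homomorphism with $j_*$. ∎

*The induction*

**Theorem 4.3.** *The jet map $j:\mathrm{SP}^d_n(\mathbb C)\to\Omega^2_d\mathbb CP^{n-1}$ induces isomorphisms on $H_q$ for $q\le N(d)$. If $n\ge3$, it is a homotopy equivalence up to dimension $N(d)$.*

*Proof.* We prove the homology statement by induction on $d$. Write $N=N(d)$ and omit the superscript $d$. By Lemma 4.1 we may replace $j$ by $s:T_0\to E_0$. By Lemma 2.2 and Corollary 3.3,
$$\tilde H_q(T)=\tilde H_q(E)=0\qquad\text{for }q\le N+r.\tag{6}$$
If $r=0$, then $T_0=T$ and $E_0=E$, and we are done.

Suppose that $r\ge1$. For $1\le k\le r$, Proposition 4.2 and the inductive hypothesis show that $H_q(T_k,T_{k-1})\to H_q(E_k,E_{k-1})$ is bijective for
$$q\le N(d-nk)+ck=N+k.$$
Apply the five lemma to the triples $(T,T_k,T_{k-1})\to(E,E_k,E_{k-1})$, for $k=r,r-1,\dots,1$ in turn. At each step we find that $H_q(T,T_{k-1})\to H_q(E,E_{k-1})$ is bijective for $q\le N+k$. In particular,
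$$H_{q+1}(T,T_0)\to H_{q+1}(E,E_0)$$
is bijective for $q\le N$. In this range (6) identifies it with $\tilde H_q(T_0)\to\tilde H_q(E_0)$. This completes the induction.

Now let $n\ge3$. The complement of $\mathrm{SP}^d_n(\mathbb C)$ in $\mathbb C^d$ is empty if $d<n$. Otherwise it is the image of the polynomial map (1) with $k=1$ and $K=\mathbb C$, so it has real codimension at least $c\ge4$. By general position, $\mathrm{SP}^d_n(\mathbb C)$ is simply connected. So is $\Omega^2_d\mathbb CP^{n-1}$, because $\pi_3(\mathbb CP^{n-1})=0$. The homotopy statement now follows from the homology statement by Whitehead's theorem. ∎

*Remark.* In [KY2] the theorem is quoted with bijectivity on homotopy groups in degree $N(d)$ itself. In that degree only surjectivity holds in general. For example, if $n=d=4$, then $N(d)=9$ and $\mathrm{SP}^4_4(\mathbb C)\simeq S^5$. Here $\pi_9(S^5)=\mathbb Z/2$, whereas $\pi_9(\Omega^2_4\mathbb CP^3)=\pi_{11}(S^7)=0$.

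*The stable statement*

For completeness we deduce the limiting form of the theorem. The usual stabilization map adds a new root outside a region containing the old ones. Up to homotopy it is
$$\mathrm{SP}^d_n(\mathbb C)\simeq T^d_+\to T^{d+1}_0=\mathrm{SP}^{d+1}_n(\mathbb C),\qquad f\mapsto(z+i)f.$$
We take limits to be mapping telescopes.

**Corollary 4.4.** *The jet maps induce a map*
$$\lim_{d\to\infty}\mathrm{SP}^d_n(\mathbb C)\to\lim_{d\to\infty}\Omega^2_d\mathbb CP^{n-1}\simeq\Omega^2_0\mathbb CP^{n-1},$$
*which is a homology equivalence for $n=2$ and a homotopy equivalence for $n\ge3$.*

*Proof.* By (3), $s$ carries stabilization to the map
$$E^d_+\to E^{d+1}_0,\qquad(f,\phi)\mapsto((z+i)f,\,L_{z+i}\phi).$$
This is a homeomorphism on fibres over contractible bases, so it is a weak equivalence. The same is true of the inclusion $E^d_+\subseteq E^d_0$.

The loop spaces have the homotopy type of CW complexes. So Lemma 4.1 yields homotopy equivalences $\Omega^2_d\mathbb CP^{n-1}\to\Omega^2_{d+1}\mathbb CP^{n-1}$ which are compatible, up to homotopy, with stabilization and the jet maps. Since $N(d)\to\infty$, the result follows from Theorem 4.3. ∎
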